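\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\bf #1}\ }
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}

\title{Near-Linear-Time Algorithms for Clustered Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The {\sc C-Planarity} problem asks whether a graph with a hierarchy of vertex clusters has a planar drawing in which every cluster occupies a disc. The best previous running times are quadratic for flat hierarchies and cubic for arbitrary ones. We give a deterministic $O(n\log^5 n)$-time algorithm for arbitrary $n$-vertex clustered graphs, with or without a prescribed embedding. For flat clustered graphs we obtain $O(n\log n)$ time, as a consequence of an $O(m\log m)$-time algorithm for {\sc Synchronized Planarity}. For connected embedded flat clustered graphs of bounded face size we obtain linear time, which is optimal.
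\end{abstract}

\section{Introduction}\label{se:intro}

A \emph{clustered graph}, or \emph{c-graph}, $\C(G,\T)$ consists of a graph $G$ and a rooted tree $\T$ whose leaves are the vertices of $G$. Each internal node other than the root is a \emph{cluster}, identified with the set of leaves below it. A \emph{c-planar drawing} is a planar drawing of $G$ together with a closed disc for each cluster, such that (1)~each disc contains exactly the vertices of its cluster, (2)~the discs have disjoint boundaries and are nested as in $\T$, and (3)~no edge crosses a boundary twice. The {\sc C-Planarity} problem asks whether such a drawing exists. A c-graph is \emph{flat} if its clusters partition the vertices. It is \emph{embedded} if the cyclic order of the edges around each vertex is prescribed.

The problem goes back to Lengauer~\cite{Len} and to Feng, Cohen, and Eades~\cite{FCE}, who solved it for connected clusters. For a long time only special cases were known to be tractable. Di~Battista and Frati~\cite{DF} gave a linear-time algorithm for embedded flat c-graphs with faces of size at most five. For maximum face size $\ell$, Da~Lozzo, Eppstein, Goodrich, and Gupta~\cite{DEGG} obtained $2^{O(\sqrt{\ell n}\log n)}$ time. They later gave an algorithm parameterized by dual carving-width, which takes $2^{O(\sqrt n)}$ time for bounded $\ell$~\cite{DEGG2}.

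Fulek and T\'oth~\cite{FT}, building on work of Carmesin~\cite{Car}, proved that {\sc C-Planarity} is solvable in polynomial time. Bl\"asius, Fink, and Rutter~\cite{BFR} introduced the more general {\sc Synchronized Planarity} problem and solved it in quadratic time. This gives $O((n+d)^2)$ time for {\sc C-Planarity}, where $d$ is the number of crossings between edges and cluster boundaries. Fink and Rutter~\cite{FR} improved the bound to $O(n+d\Delta)$, where $\Delta$ is the largest number of crossings on one boundary. To our knowledge this is the best previous result. In the worst case it is quadratic for flat c-graphs. It is cubic in general, because $d$ can be quadratic in $n$.

\paragraph{New Results.}
We prove the following bounds for the decision problem. All algorithms are deterministic.
\begin{itemize}
\item[$\diamond$] {\sc C-Planarity} can be solved in $O(n\log^5 n)$ time for all c-graphs, embedded or not (Section~\ref{se:nested}).
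\item[$\diamond$] {\sc Synchronized Planarity} can be solved in $O(m\log m)$ time, and hence {\sc C-Planarity} in $O(n\log n)$ time for flat c-graphs, embedded or not (Section~\ref{se:flat}).
\item[$\diamond$] {\sc C-Planarity} can be solved in $O(n\min\{\ell,\log n\})$ time for connected embedded flat c-graphs with maximum face size $\ell$ (Section~\ref{se:faces}). This is linear for bounded $\ell$, the case that motivated~\cite{DEGG}.
\end{itemize}
By the linear-time reductions of~\cite{BFR}, the second result also gives $O(m\log m)$ time for {\sc Atomic Embeddability} and {\sc Connected SEFE}.

Our starting point is a normal form in which every component of the instance is a forest plus one vertex. A single local operation then simplifies the instance, in time proportional to the part that does not pass through it unchanged. For arbitrary hierarchies we apply this operation to long sequences of components at once, without ever listing the $d$ crossings.

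Several ingredients come from earlier work. Embedding trees and their synchronization are from~\cite{BRpq,BFR}. Our rules for joining and bypassing components adapt operations of~\cite{BFR}, which in turn build on~\cite{FT,Car}. Leaving the bulk of a bundle of edges untouched is the idea behind the $O(n\log n)$ algorithms for weakly simple polygons and weak embeddings~\cite{CEX,AFT}. The sweep in Section~\ref{se:nested} is related to level planarity testing~\cite{JLM}, and its analysis uses dynamic trees~\cite{ST} and the potential function for mergeable trees~\cite{GKSTW}.

\section{Definitions and Preliminaries}\label{se:prel}

Graphs may have parallel edges but no loops. In a c-graph, $G$ has $n$ vertices, and we assume that $G$ and $\T$ have size $O(n)$. Logarithms are binary.

A \emph{rotation} at a vertex is a cyclic order of its edges, and a \emph{corner} is a pair of consecutive edges in it. A rotation system is \emph{planar} if it embeds each connected component in the sphere. Faces are always taken separately for each component. We use two standard facts.
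\begin{enumerate}
\item[(A)] A rotation system is planar if and only if it is planar on every block and the edges of no two blocks alternate around a vertex.
\item[(B)] A block with at least three edges can be decomposed in linear time into an \emph{SPQR-tree} of \emph{skeletons} of linear total size. Each skeleton is a cycle, a \emph{dipole} (at least three parallel edges), or a simple $3$-connected graph. The planar rotation systems of the block correspond to independent choices of planar rotation systems for the skeletons~\cite{HT,DT,GM}.
\end{enumerate}
The \emph{parts} of a vertex pair $\{u,x\}$ in a graph $Y$ are the edges $ux$ and the components of $Y-\{u,x\}$ adjacent to both vertices. The pairs with at least three parts correspond to the dipoles, which have one edge for each part. We call a pair with at least four parts a \emph{bond}.

\paragraph{Synchronized Planarity.}
An \emph{instance} is a graph with constraints on its rotations. Its vertices of degree three are \emph{switches}, and its vertices of larger degree are \emph{ports}. Each switch has a Boolean variable that names one of its two rotations. There are two kinds of constraints.
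\begin{itemize}
\item A \emph{pipe} matches two ports through a bijection between their edges and requires their rotations to be opposite. Each port is in at most one pipe.
\item A \emph{tie} is a condition $x=y$ or $x\ne y$ on variables of switches or on auxiliary variables.
\end{itemize}
A \emph{solution} is a planar rotation system, with values for the auxiliary variables, that satisfies all constraints. Two instances are \emph{equivalent} if both or neither have a solution.

A pipe between vertices of degree three amounts to a tie, and one of smaller degree is void. A rotation prescribed up to reversal is simulated by expanding the vertex into a tree of tied switches. Further ties force several such vertices to be reversed together. The instances of~\cite{BFR} therefore translate into this form in linear time.

\paragraph{Clustered Planarity.}
Let $\mu$ be a cluster or the root of $\T$. The \emph{local graph} $H_\mu$ is obtained from $G$ by identifying each child cluster of $\mu$ into one vertex, identifying all vertices outside $\mu$ into one vertex, and deleting loops. The instance $I(\C)$ is the disjoint union of the local graphs. For each cluster $\nu$ with parent $\mu$, a pipe matches the vertex $\nu$ of $H_\mu$ with the outside vertex of $H_\nu$. If $\C$ is embedded, we also prescribe the rotations at the vertices of $G$, up to a common reversal. The size of $I(\C)$ is $O(n+d)$, which is $O(n)$ if $\C$ is flat.

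\begin{theorem}[\cite{BR,BFR}]\label{th:reduction}
A c-graph $\C$ has a c-planar drawing if and only if $I(\C)$ has a solution.
\end{theorem}
The solution is obtained by cutting the drawing along the cluster boundaries and contracting each side of a cut to a vertex. Conversely, gluing along the pipes turns a solution into a drawing.

\paragraph{Fans.}
A \emph{fan} is a graph with a distinguished vertex $h$, its \emph{head}, whose removal leaves a forest. We require each tree of this forest either to be a single vertex of degree one or two in the fan, or to have only vertices of degree at least three in the fan. The ports other than $h$ are the \emph{terminals}. An edge from $h$ to a terminal is \emph{direct}. A fan is \emph{trivial} if it has one terminal and only direct edges.

Each tree forms a block together with $h$, so (A) gives the following.

\begin{observation}\label{ob:fan}
A rotation system of a fan is planar if and only if the edges from each tree to $h$ appear around $h$ in the reverse of the order in which a tour of the tree meets them, and no two trees alternate around $h$. In particular, any rotations at the vertices other than $h$ extend to a planar rotation system.
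\end{observation}

The next lemma restates the embedding trees of~\cite{BRpq,BFR}, for all vertices at once.

\begin{lemma}[Decomposition]\label{le:dec}
Let $Y$ be a union of components of an instance. In time linear in the size of $Y$ we can either find that $Y$ is not planar, or obtain an equivalent instance by replacing $Y$ with ties and with one fan $X_u$ for each port $u$ of $Y$. The head of $X_u$ is $u$, which keeps its edge ends and its pipe.

The fan $X_u$ has one terminal for each bond $\{u,x\}$. This terminal has one edge for each part of the bond and is matched with its counterpart in $X_x$. The edges $ux$ of $Y$ become direct edges to these two terminals.
\end{lemma}

\begin{proof}
Let $u$ be any vertex and $B$ a block containing it. The skeletons of $B$ that contain $u$ form a subtree of the SPQR-tree. For each edge of $B$ at $u$, join $u$ to the node of the skeleton that holds this edge. Each node now has the same degree as $u$ has in its skeleton. Suppress nodes of degree two, keeping one if no other node remains. If $B$ has at most two edges, use a single node. Doing this for all blocks at $u$ gives a fan with head $u$.

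Given embeddings of the skeletons, assign to each node the reverse of the rotation of $u$ in its skeleton. By (A), (B), and Observation~\ref{ob:fan}, the planar rotation systems of $Y$ are obtained by embedding the skeletons and then choosing, independently for each $u$, a rotation that makes its fan planar.

It remains to express the choice of embeddings by constraints. A planar $3$-connected skeleton, or a dipole with three edges, has two embeddings. We give it an auxiliary variable and expand its nodes into switches tied to that variable. A larger dipole is a bond. Its embeddings are the pairs of opposite rotations at its two nodes, which is what a pipe expresses.

Finally, if $u$ is a switch and its fan has a node of degree three, we tie $u$ to that node. The fans of vertices that are not ports impose nothing else and are discarded. \qed
\end{proof}

Consider two components whose heads are matched with each other, and each of which becomes a forest when its head is removed. To \emph{join} them is to delete both heads and fuse each edge with its image under the pipe.

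\begin{lemma}[Join]\label{le:join}
Joining yields an equivalent instance.
\end{lemma}

\begin{proof}
Given a solution, remove a small disc around each head and glue the two drawings. Conversely, take a planar drawing of the joined graph and contract every tree of the two forests. The result is bipartite. In every planar drawing of a bipartite graph, some simple closed curve separates the two classes and crosses each edge once~\cite{BFR}. If there are several components, we draw them side by side along one such curve. Undo the contractions. Contracting either side of the curve to a point now gives drawings of the two original components, with opposite rotations at the heads. All other rotations are unchanged. \qed
\end{proof}

\section{An $O(n\log n)$-Time Algorithm for Flat C-Planarity}\label{se:flat}

In this section we solve {\sc Synchronized Planarity} on instances that consist of fans and ties. By Lemma~\ref{le:dec}, this is no restriction.

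The \emph{weight} of a port $v$ is $\omega(v)=\deg v-3$. The \emph{width} and the \emph{weight} of a fan are the degree and the weight of its head. We repeatedly use that a tree $S$ with $j$ edges leaving it satisfies
\begin{equation}\label{eq:tree}
\sum_{v\in S}(\deg v-2)=j-2 .
\end{equation}

\begin{lemma}\label{le:count}
Consider a fan of width $k$ and weight $W=k-3\ge1$.
\begin{enumerate}
\item Its terminals have total weight at most $W$. Unless the fan is trivial, each has weight less than $W$.
\item It has $O(k)$ edges. For each terminal $z$, all but at most $3(k-\deg z+2)$ of them are direct edges to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{eq:tree}), a tree with $j\ge3$ edges to the head has terminals of total weight at most $j-3$. A single terminal attains this bound only if it is the whole tree. This proves the first claim.

For the second, let $c$ be the number of trees. Then $k=2c+\sum_{v\ne h}(\deg v-2)$. Each tree has at most one vertex of degree less than three, and we add the summand $2$ of the tree to that vertex. Every vertex then contributes at least a third of its degree. Hence $\sum_{v\ne h}\deg v\le3k$ and $\sum_{v\ne h,z}\deg v\le3(k-\deg z+2)$. \qed
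\end{proof}

\paragraph{Outline of the algorithm.}
Algorithm {\sc Reduce} applies the following rules as long as a fan remains. It then tests the ties for consistency by a graph search.
\begin{enumerate}
\item[(R1)] If the head of a fan is unmatched, delete the fan. The partners of its terminals become unmatched, and its variables become auxiliary.
\item[(R2)] Let a trivial fan have a matched head $h$ and terminal $z$.
\begin{itemize}
\item If $h$ is matched with $z$, the pipe permutes the edges of the fan. Reject unless all cycles of this permutation have equal length, and delete the fan.
\item Otherwise delete the fan and match the partners of $h$ and $z$ by the composed bijection. If $z$ has no partner, the partner of $h$ becomes unmatched.
\end{itemize}
\item[(R3)] If the heads of two non-trivial fans are matched with each other, join the fans and decompose the result by Lemma~\ref{le:dec}.
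\end{enumerate}

\paragraph{Correctness of the algorithm.}
Rule (R1) is correct by Observation~\ref{ob:fan}, and (R3) by Lemmas~\ref{le:dec} and~\ref{le:join}. For (R2), a trivial fan is planar exactly when $h$ and $z$ have opposite rotations. This justifies the composition. If $h$ is matched with $z$, the permutation must preserve the rotation at $h$, so it must be a cyclic shift of that rotation. A permutation is a shift of some cyclic order exactly when its cycles have equal length.

Some rule applies whenever a fan remains. Indeed, suppose that (R1) and (R2) do not apply, and take a fan of maximum width. By Lemma~\ref{le:count}, no terminal has degree as large as its head. So this head is matched with another head, and (R3) applies.

\paragraph{Running time.}
Rules (R1) and (R2) take $O(W)$ time on a fan of weight $W$. Consider (R3) on two fans of weight $W$. Let $x$ and $y$ be the largest terminal weights in the two fans, taken to be $0$ for a fan without terminals. Put
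\[ s=2W-x-y . \]
By Lemma~\ref{le:count}, $s\ge2$.

\begin{lemma}\label{le:bundle}
Rule (R3) can be carried out in $O(s)$ time.
\end{lemma}

\begin{proof}
Each edge is stored as a record with two ends. An end at a matched port points to the corresponding end at the partner. The direct edges to each terminal are kept in a doubly linked list. Only the header of this list says which vertices they join and which end of the records is at the head. Each fan stores its degrees, its other edges, and a terminal of largest degree.

If one of the two fans has no terminal, then $s\ge W$ and we process everything explicitly. Otherwise let $z$ and $z'$ be the stored terminals. By Lemma~\ref{le:count}, only $O(s)$ edges are not direct edges to $z$ or $z'$. We scan these, and remove their partners across the pipe from the lists of $z$ and $z'$. The records that remain in the two lists correspond to each other. They form a \emph{bundle} of parallel edges $zz'$ in the joined graph.

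Take four edges out of the bundle, or all of them if there are fewer, and apply Lemma~\ref{le:dec} to the joined graph without the rest of the bundle. This graph has $O(s)$ edges.

If any edges were left out, then $\{z,z'\}$ is a bond, and each omitted edge only adds an edge to its dipole. It therefore adds a direct edge to $X_z$ and one to $X_{z'}$, leading to the two terminals of this bond. We reuse the two old records for these edges. Their ends at $z$ and $z'$ stay there, and their ends at the old heads become ends at the two new terminals. All their pointers remain correct. So we only update the two list headers and insert the explicitly computed direct edges into the lists. \qed
\end{proof}

We pay for the rules with the potential $\Phi=\sum W\log(2W)$, summed over the weights of all fans.

\begin{lemma}\label{le:potential}
Suppose that two fans of weight $W$ are replaced by fans of total weight at most $2W$. Suppose that all new weights are at most $W/2$, except possibly two weights $x,y\le W$. Then $\Phi$ decreases by at least $2W-x-y$.
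\end{lemma}

\begin{proof}
The old fans contribute $2W\log(2W)$. The new ones contribute at most $(x+y)\log(2W)+(2W-x-y)\log W$. \qed
\end{proof}

\begin{theorem}\label{th:sync}
{\sc Synchronized Planarity} can be solved in $O(m\log\Delta)$ time for instances of size $m$ whose pipes have degree at most $\Delta$, where $\Delta\ge2$. In particular, {\sc C-Planarity} can be solved in $O(n\log n)$ time for flat c-graphs, embedded or not.
\end{theorem}

\begin{proof}
Decompose the instance and delete the fans with unmatched heads, in $O(m)$ time. Now $\Phi=O(m\log\Delta)$. Run {\sc Reduce}, keeping a list of the applicable rules. This list changes only at vertices touched by a rule.

Rules (R1) and (R2) decrease $\Phi$ by at least $W$. Rule (R3) creates one fan for each old terminal, of the same weight as that terminal. By Lemma~\ref{le:count}, these weights sum to at most $W$ on each side, so all but the largest on each side are at most $W/2$. By Lemma~\ref{le:potential}, $\Phi$ decreases by at least $s$. Thus every rule takes time proportional to the decrease of $\Phi$. The number of ties is bounded by the time spent, and they are tested in linear time.

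The second statement follows from Theorem~\ref{th:reduction}. \qed
\end{proof}

\subsection{Embedded C-Graphs with Small Faces}\label{se:faces}

Let $\C$ be an embedded flat c-graph with at least two clusters. Assume that $G$ is connected and that every facial walk has length at most $\ell$. We show that $\ell$ simultaneous applications of our operations to all pipes leave only small pipes.

Let $I_0=I(\C)$. A \emph{round} produces $I_{t+1}$ from $I_t$ as follows: decompose all of $I_t$, delete the fans with unmatched heads, and join every pair of fans with matched heads. The pipes of $I_{t+1}$ correspond to the bonds of $I_t$ whose two vertices are both matched. By Lemma~\ref{le:count}, the total weight of the ports does not increase. Hence each round takes $O(n)$ time.

\begin{lemma}\label{le:faces}
If $\C$ is c-planar, then every pipe of $I_\ell$ has degree at most $2^{4\ell+3}$.
\end{lemma}

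\begin{proof}
Fix a c-planar drawing. It gives a solution of $I_0$, and through Lemmas~\ref{le:dec} and~\ref{le:join} a solution of every $I_t$.

A pipe pairs the corners of its two ports. We call such a pair a \emph{passage} between the two faces that contain these corners. A \emph{trail} of length $r$ is a walk from face to face through $r$ passages that enters and leaves each of its inner faces by different corners.

\smallskip\noindent\emph{Trails in $I_0$ are short.}
The local graphs are connected. So the faces of $I_0$ are the regions into which the cluster boundaries cut the faces of $G$. Each edge crosses at most two boundaries. Hence a face of $G$, which is a disc, is cut by at most $\ell$ arcs, and its regions and arcs form a tree. Every passage is one of these arcs. Thus trails in $I_0$ have length at most $\ell$.

\smallskip\noindent\emph{Comparing consecutive rounds.}
Let $u$ and $v$ be matched in $I_t$. Their joined graph is drawn on a sphere, with the forests of $X_u$ and $X_v$ in the two hemispheres. The forest of $X_u$ divides its hemisphere into \emph{sectors}, one for each face of $X_u$.

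Two corners at $u$ lie in the same face of $I_t$ exactly when no two edges of a common block separate them. The same condition holds in $X_u$. So there is one sector $(f,u)$ for each face $f$ of $I_t$ incident to $u$. The arcs into which the edges cut the equator are the passages of the pipe $uv$.

A passage $c$ of $I_{t+1}$ lies between two consecutive parts of a bond $\{u,x\}$ of $I_t$. It determines a face of the block of this bond. Let $f(c)$ be the face of $I_t$ that runs along the whole boundary of that face. It is incident to $u$ and $x$, and the two corners of $c$ lie in the sectors $(f(c),u)$ and $(f(c),x)$. Different passages of one pipe have different faces $f(c)$.

\smallskip\noindent\emph{Marking faces.}
Fix a pipe $\rho$ of $I_\ell$ and call it \emph{relevant}. For each relevant pipe of $I_{t+1}$, the pipes at the two vertices of its bond are relevant in $I_t$. Each $I_t$ then has at most $A=2^{\ell+1}$ ports in relevant pipes.

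Mark a face of $I_t$ if it is incident to three such ports, or if it contains a sector of a marked face of $I_{t-1}$. Three vertices share at most two faces, since $K_{3,3}$ is not planar. A component of $I_t$ comes from a single pipe $uv$ of $I_{t-1}$, and each sector of $u$ or $v$ lies in one face of that component. So the maximum number $z_t$ of marked faces in a component satisfies $z_0\le A^3$ and $z_t\le2z_{t-1}+A^3$. This gives $z_{\ell-1}\le2^{4\ell+3}$.

\smallskip\noindent\emph{Lengthening trails.}
Call a trail \emph{good} if it uses only relevant pipes and its inner faces are unmarked. We claim that a good trail $c_1,\dots,c_r$ in $I_{t+1}$ with $r\ge2$ yields a longer good trail in $I_t$.

Consider the inner face $\phi$ between $c_i$ and $c_{i+1}$. It comes from a relevant pipe $uv$ of $I_t$. The corners by which the trail enters and leaves $\phi$ lie in different sectors. For suppose that both lie in $(f,u)$. Different corners of one terminal lie in different sectors, so they belong to the terminals of two different bonds $\{u,x\}$ and $\{u,y\}$. Then $f$ is incident to $u$, $x$, and $y$. Hence $f$ is marked, and so is $\phi$, a contradiction.

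The sectors along the boundary of $\phi$ are connected by arcs of the equator. A shortest such connection between our two sectors is a trail of positive length from $f(c_i)$ to $f(c_{i+1})$, using only the pipe $uv$.

Concatenate these $r-1$ trails. Then add one passage at the beginning and one at the end, at the so far unused vertices of the bonds of $c_1$ and $c_r$. Each face $f(c_i)$ is entered at one vertex of its bond and left at the other. So the result is a trail, of length at least $r+1$. Each of its inner faces has a sector in an inner face of the original trail and is therefore unmarked. This proves the claim.

\smallskip
If $\rho$ had degree greater than $z_{\ell-1}$, then $f(c)$ would be unmarked for some passage $c$ of $\rho$. A passage at each vertex of the bond of $\rho$ would give a good trail of length two in $I_{\ell-1}$, with inner face $f(c)$. By the claim, $I_0$ would have a trail of length at least $\ell+1$, which is impossible. \qed
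\end{proof}

\begin{theorem}\label{th:faces}
{\sc C-Planarity} can be solved in $O(n\min\{\ell,\log n\})$ time for connected embedded flat c-graphs with maximum face size $\ell$.
\end{theorem}

\begin{proof}
If $\ell\ge\log n$, use Theorem~\ref{th:sync}. Otherwise compute $I_\ell$ in $O(n\ell)$ time, and reject if some pipe violates Lemma~\ref{le:faces}. If none does, run {\sc Reduce}. The graph of $I_\ell$ has size $O(n)$, its pipes have degree $2^{O(\ell)}$, and there are $O(n\ell)$ ties. By the proof of Theorem~\ref{th:sync}, this takes $O(n\ell)$ time. \qed
\end{proof}

\section{A Near-Linear-Time Algorithm for General C-Planarity}\label{se:nested}

For deep hierarchies, $I(\C)$ can have quadratic size, but most of its edges only pass from one pipe to the next. In this section we replace fans by sequences of fans in which such edges are stored once.

\paragraph{Layers, chains, and corridors.}
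A \emph{layer} is a graph with two distinguished vertices, the \emph{head} $h$ and the \emph{gate} $g$, that becomes a forest when $h$ is removed. The components left by removing both $h$ and $g$ are its \emph{trees}. Each tree must either be a single vertex with one or two edges, all going to $h$, or have only vertices of degree at least three. The edges $hg$ are \emph{wires}.

A tree is \emph{anchored} if it has an edge to $g$, its unique \emph{anchor}, and \emph{loose} otherwise. The \emph{drop} of the layer is $\deg h-\deg g$. A tree with $j$ edges to $h$ contributes $j-1$ to the drop if it is anchored, and $j$ if it is loose. By~(\ref{eq:tree}), this contribution exceeds the total weight of its ports by at least one, and the size of the tree is linear in it.

A \emph{chain} is a sequence of fans in which each fan but the last has a terminal, its gate, that is matched with the head of the next. The head, width, and weight of the chain are those of its first fan. Its terminals are all terminals of its fans other than these gates. We omit trivial fans unless nothing else is left, in which case the chain is \emph{trivial}.

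We may assume that the last fan has a vertex of degree at least two besides its head. Otherwise it allows every rotation, and we replace it by a trivial fan with an unmatched terminal. Taking such a vertex as the last gate makes every fan of the chain a layer. Summing the drops shows that a chain of weight $W$ with $t$ trees satisfies
\begin{equation}\label{eq:chain}
t+\sum_{z\text{ terminal}}\omega(z)\le W+1 .
\end{equation}

A \emph{corridor} is a left-to-right sequence of layers. Each has its head either on the left (a \emph{closing} layer) or on the right (an \emph{opening} layer). The right end of each layer is matched with the left end of the next. These inner pipes may have any degree. The two outermost vertices are the \emph{ends} of the corridor.

Chains and corridors are stored in \emph{flattened} form. We delete the two vertices of each inner pipe, fuse the corresponding edges, and label each vertex with the index of its layer. Layers without trees are not stored. Lemma~\ref{le:count} holds for flattened chains. Its first claim follows by induction. The proof of its second claim applies unchanged, since each tree of the flattened forest has at most one vertex of degree less than three.

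The following lemma takes the place of Lemmas~\ref{le:dec} and~\ref{le:join} in rule (R3).

\begin{lemma}[Sorting]\label{le:sort}
Consider a corridor with $t$ trees and $N$ edges in flattened form, whose heads have degree at most $k$. In $O(N\log^3N)$ time we can either find that the instance has no solution, or obtain an equivalent instance by replacing the corridor with ties and chains of total width $O(N)$. Each port that lies in a tree or is an end of the corridor becomes the head of one chain. The remaining chains are called \emph{extra}. Moreover:
\begin{enumerate}
\item\label{it:extra} Each extra chain has weight at most $(k-3)/2$. If there are any, their total weight is at most $t-2$.
\item\label{it:bundle} Let $z$ be the left end or a vertex of an opening layer. Let $z'$ be the right end or a vertex of a closing layer, to the right of $z$. If at least four edges join $z$ and $z'$, they become direct edges of the chains of $z$ and $z'$, leading to two terminals matched with each other. Further parallel edges can be added to the input and the output without any other change.
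\end{enumerate}
\end{lemma}

We prove it by moving all closing layers to the left of all opening layers. Throughout, we reject if a graph to be decomposed is not planar.

\paragraph{Exchanging two layers.}
Let $Y$ be a union of components with two distinguished vertices $L$ and $R$. A \emph{piece} is an edge $LR$, or a component of $Y-\{L,R\}$ with its edges to $L$ and $R$. A piece is \emph{spanning} if it reaches both $L$ and $R$. Let $r$ be the number of spanning pieces. The \emph{degenerate} case is that $r=1$ and the spanning piece has a cycle avoiding $L$ and $R$.

For a piece $K$, let $K^+$ be $K$ together with an additional edge $LR$ if $K$ is spanning and the case is not degenerate. Otherwise let $K^+=K$. Decompose each $K^+$ by Lemma~\ref{le:dec}, keeping the fans of $L$ and $R$ whatever their degrees. Each of these two fans has at most one tree.

Collect the trees of $L$ in a closing layer with head $L$, redirecting the additional edges from $L$ to the gate. A tree with only one other edge becomes a wire. Form an opening layer with head $R$ in the same way. Match the two gates by pairing the edges that come from the same piece.

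\begin{lemma}\label{le:exchange}
Replacing $Y$ with these two layers, the fans of its other ports, and the ties yields an equivalent instance.
\end{lemma}

\begin{proof}
If $r=0$ or the case is degenerate, different pieces share no block, and this is Lemma~\ref{le:dec}.

Let $r\ge2$. The edges of the spanning pieces at $L$ and $R$ lie in one block. Its SPQR-tree is obtained by attaching those of the graphs $K^+$, at their additional edges, to a dipole with $r$ edges, or to each other if $r=2$. So we again have the construction of Lemma~\ref{le:dec}. The gates are the nodes of this dipole, or subdivision vertices if $r=2$.

Finally, let $r=1$ and let the spanning piece have no cycle avoiding $L$ and $R$. Without $R$, every face of this piece is incident to $L$. Hence $L$ and $R$ share a face in every embedding of $Y$. An edge $LR$ that is ignored by all constraints can therefore be added freely. Apply the case $r=2$ and delete the resulting wire. \qed
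\end{proof}

To \emph{exchange} an opening layer with the closing layer that follows it, we join their heads and apply Lemma~\ref{le:exchange}, with their gates as $L$ and $R$. An edge between an opening and a closing tree is a \emph{contact}. A piece is \emph{active} if it has a contact. Otherwise it is \emph{idle}, and is an edge $LR$ or a single tree.

Most of the trees survive an exchange unchanged, by the following observation and its mirror image.

\begin{observation}\label{ob:copy}
Let $S$ be a subtree of $K^+-R$ whose vertices have degree at least three in $K^+$. Suppose that every edge of $K^+-R$ incident to $S$ is a bridge of $K^+-R$, with both sides adjacent to $R$. Then each $v\in S$ forms with $R$ a dipole with $\deg v$ edges, and its other skeletons are cycles. Hence the tree of $R$ contains a copy of $S$ with the same rotations, and the ports of $S$ receive trivial fans, which can be omitted.
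\end{observation}

In particular, idle pieces need not be touched. If one edge of $K^+-R$ leaves such a subtree $S$, we may replace $S$ by an edge to $R$ during the decomposition and put it back afterwards. If two edges leave it, we may likewise replace it by a switch adjacent to $R$.

\paragraph{Building the chains.}
Every port in a tree of the corridor is the \emph{tip} of a chain under construction, meaning that it is matched with a terminal of the last fan of that chain. To start a chain, we insert a trivial fan whose head takes over the role of the port.

When a tip $\mu$ is decomposed, the fan $X_\mu$ extends its chain. Suppose that $\mu$ lies in an opening tree.
\begin{itemize}
\item If $\{\mu,R\}$ is a bond, its port in the new opening tree becomes the tip of the same chain.
\item If $\{\mu,L\}$ is a bond, its port in the new closing tree starts an extra chain.
\end{itemize}
Closing trees are treated symmetrically. This accounts for all ports of the new trees.

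\begin{lemma}\label{le:extra}
An active piece with $a$ opening and $b$ closing trees is replaced by at most two trees. The extra chains that it starts have total weight at most $a+b-2$, and each has weight at most $(k-3)/2$.
\end{lemma}

\begin{proof}
The first statement holds by construction. Let $\mu$ lie in an opening tree, and let the bond $\{\mu,L\}$ have $w$ parts. Follow the tree from $\mu$ into each part until the tree is left. At most one part contains the anchor, and every other part contains a closing tree or $R$.

In the connected graph $K^+-L$, contract each closing tree. Take a minimal tree that contains the contracted vertices and, if it belongs to the piece, $R$. This tree has at most $b+1$ leaves, and $\mu$ has degree at least $w-1$ in it. So the numbers $w-3$ sum to at most $b-1$ over all such $\mu$. Symmetrically, the closing trees account for at most $a-1$.

The joined graph has $w$ internally disjoint paths from $\mu$ to $L$. At most one of them stays within the forest of the opening layer. Every other one uses at least two fused edges. No exchange raises the maximum degree of a head, so $2(w-1)\le k$. Hence $w-3\le(k-3)/2$. \qed
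\end{proof}

\paragraph{Folding paths.}
We keep a rooted forest $\F$. It contains all trees of the corridor and those edges of the flattened corridor that join two opening trees. Anchored trees are rooted at their anchors. Opening layers keep their original indices $1,\dots,q$, numbered from the left. So indices never increase towards a root.

We store $\F$ as dynamic trees with naive partitioning~\cite{ST}. These support linking, cutting, re-rooting, and marking and searching along a root path. They partition the forest into \emph{solid paths}, stored in balanced search trees, and can make any root path solid. A sequence of $M$ operations on at most $M$ vertices changes the status (solid or not) of $O(M\log M)$ edges and takes $O(M\log^2M)$ time.

Let $\pi$ be a subpath of a root path, with an entering and a leaving edge. Suppose we know that in every solution all other edges at $\pi$ leave it on the same side. To \emph{fold} $\pi$ is to record this knowledge, in two steps.
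\begin{enumerate}
\item At a port $\mu$ on $\pi$, the two path edges must be consecutive. Move them to a new switch adjacent to $\mu$. Extend the chain of $\mu$ by the fan whose forest is a copy of these two vertices, each matched or tied with its original. The degree of the tip decreases by one.
\item Now $\pi$ consists of switches. Tie each two consecutive ones so that their third edges leave on the same side.
\end{enumerate}
Both steps preserve equivalence and the drop of every layer.

We avoid recording the same tie repeatedly. Call an edge \emph{certified} if it joins two switches interior to a solid path and the tie for this path has been recorded. It loses its certificate when an edge at one of its endpoints is linked, is cut, or changes status. To fold $\pi$, make it solid and list its uncertified edges, in $O(\log N)$ time each. Every listed edge becomes certified, is incident to a port, or is one of $O(1)$ edges at the ends of $\pi$.

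Thus all folds together take $O(\log N)$ time per status change, plus $O(1)$ operations per fold and per port that is treated. By Lemma~\ref{le:extra}, all chains have total width $O(N)$. The degree of a tip never increases, so ports are treated $O(N)$ times.

\paragraph{Outline of the algorithm.}
Algorithm {\sc Sort} repeatedly takes the leftmost unfinished closing layer and \emph{pushes} it past all opening layers on its left.

The pushed layer is kept in one of two forms: it has only loose trees, or it has a single anchored tree. Whenever necessary, we split it into a layer with its loose trees, followed by one layer for each anchored tree. By Observation~\ref{ob:fan}, this preserves equivalence. We continue with the leftmost of these layers, and the others wait for their turn.

Each edge that enters a tree of the pushed layer from the left has a \emph{key}. This is the index of the opening tree it comes from, or $0$ if there is none. The keys are kept in a priority queue. Let $i$ be the largest key. The exchanges with layers of index greater than $i$ have only idle pieces and require no work. There are three cases.
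\begin{itemize}
\item If $i=0$ or no tree is left, the layer is finished.
\item If the layer is a single anchored tree, only one edge has key $i$, and this edge comes from an anchored tree, we perform a \emph{run}.
\item Otherwise we perform a \emph{general exchange} with layer $i$.
\end{itemize}

When all closing layers are finished, the degrees of the inner pipes decrease towards the middle of the corridor. We replace those of degree at most three by ties or delete them. We then apply Lemma~\ref{le:dec} to each layer that has an end of degree at most three, extending the chains of its tips. Such a layer has at most three wires, so this takes $O(N)$ time in total. What remains of the closing layers is a chain whose head is the left end, if that end is a port; we use a trivial fan if there are no such layers. Symmetrically, the opening layers give a chain for the right end.

\paragraph{General exchanges.}
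The contacts are the edges with key $i$. We group them into active pieces by finding the roots of their trees.

We first decide whether the case is degenerate. For an active piece $K$ with $e$ contacts and $a^*$ anchored trees, put $\gamma_K=e-a^*+1$ if $K$ is spanning, and $\gamma_K=e-a^*$ otherwise. Let $\delta$ be the drop of the closing layer. Counting edges piece by piece gives
\begin{equation}\label{eq:r}
r=\deg L-\delta+\sum_{K\text{ active}}\gamma_K .
\end{equation}
It follows that both drops decrease by $\sum\gamma_K$, or by one less in the degenerate case. We maintain prefix sums of the drops of the opening layers, which give $\deg L$ in $O(\log N)$ time. Whether a piece is spanning can be read off the graph $K^-$ below.

\begin{lemma}\label{le:piece}
An active piece with $e$ contacts can be processed with $O(e)$ operations on $\F$, $O(e)$ folds, and $O(e\log N)$ further time.
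\end{lemma}

\begin{proof}
The piece has at most $e+1$ trees. The \emph{core} of a tree is its smallest subtree that contains the endpoints of its contacts and of its anchor. Root the tree at one of these endpoints, at the anchor if there is one, and mark the root paths of the others one by one. With $O(e)$ operations, this splits the cores into $O(e)$ paths between endpoints and branch vertices.

We describe the rest for opening trees; for closing trees, interchange $L$ and $R$. Everything outside the core consists of \emph{hanging} subtrees, possibly single edges, whose leaves all go to $R$. We shrink $K^+$ to a graph $K^-$ of size $O(e)$ as follows.
\begin{itemize}
\item For each core path with at least three inner vertices, let $\pi$ consist of its inner vertices other than the first and the last. Replace $\pi$ and its hanging subtrees by one switch adjacent to $R$.
\item Replace every other hanging subtree by an edge to $R$, and keep at most four of these edges at each vertex.
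\item If this leaves a single edge at $R$ and that edge stands for a subtree, keep the first vertex of the subtree as well, treating its hanging subtrees in the same way.
\end{itemize}
Observation~\ref{ob:copy} applies to the removed hanging subtrees. It also applies to $\pi$ with its hanging subtrees, provided that $\pi$ lies on no cycle of $K^+-R$. Indeed, both sides of $\pi$ are adjacent to $R$ through the two inner vertices that we kept. A bridge computation in $K^--R$ tells us which paths lie on such cycles.

If $\pi$ lies on such a cycle, all its hanging subtrees are on the side of the cycle that contains $R$, so we fold $\pi$. It is now a path $v_1,\dots,v_p$ of tied switches with branches $s_1,\dots,s_p$ on one side. If $p\ge2$, we rearrange it. Delete $v_1$ and attach $s_1$ to $v_2$ in its place. Attach the entering edge, $v_p$, and the leaving edge to a new switch, with $v_p$ giving up the leaving edge. With a suitable tie for the new switch, the cyclic order of the entering edge, $s_1,\dots,s_p$, and the leaving edge is unchanged. So $O(1)$ operations turn $\pi$ into a single switch with one hanging subtree.

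We can therefore decompose $K^-$ in $O(e)$ time and put the removed subtrees back into the trees of $L$ and $R$, suppressing any vertex of degree two that this joins to a subtree. The edges omitted at a port $\mu$ are further parts of the bond $\{\mu,R\}$. We keep them in place by reusing the vertex $\mu$ of $\F$ as the new tip. In the new fan of its chain they are wires and need no work.

The removed subtrees stay in their own layer, so their labels remain valid. Only $O(e)$ edges are relinked or change their keys. \qed
\end{proof}

\paragraph{Runs.}
Consider a piece made of an anchored opening tree $T$ and an anchored closing tree $U$ with a single contact $x$. The path from $L$ to $R$ through the anchor of $T$, the edge $x$, and the anchor of $U$ forms a cycle with the additional edge $LR$. The subtrees that leave this path in $T$ lead to $R$, and those that leave it in $U$ lead to $L$. There is at least one of each kind, and any two of different kinds must lie on opposite sides of the cycle.

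We may therefore fold the path in $T$ and the path in $U$. Their switches then lie in one $3$-connected skeleton, together with $L$ and $R$. The tree of $R$ is $T$, with the old anchor of $U$ in place of $x$. The tree of $L$ is $U$, with the old anchor of $T$ in place of $x$. Thus the exchange consists of two folds, one tie between the two paths, and a swap of $T$ and $U$ along the path. The drops do not change.

A run performs many such exchanges at once. Let $U$ be the pushed tree, $x$ its edge with the largest key, and $i'$ the second largest key. Follow the root path from $x$ as long as it stays in anchored trees of index greater than $i'$. Call this path $\pi$. Each tree on $\pi$ has exactly one contact with $U$ when its turn comes, and all other pieces are idle.

So we fold $\pi$, fold the path from $x$ to the anchor in $U$, and add one tie that puts their branches on opposite sides. We then cut out $\pi$ with everything that hangs from it and reinsert it on the anchor of $U$. This takes $O(1)$ operations and two folds.

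\paragraph{Running time.}
It remains to count general exchanges and runs.

\begin{lemma}\label{le:contacts}
There are $O(N)$ pushes, and all general exchanges together have $O(N)$ contacts.
\end{lemma}

\begin{proof}
The number of closing trees never increases, and a tree that has been split off stays in its own layer. So there are $O(N)$ pushes. After a degenerate exchange, the gate of the pushed layer is isolated and remains so. Hence there is at most one degenerate exchange per push.

An active piece with $a$ opening and $b$ closing trees has $e-1=(a+b-2)+c$, where $c=e-(a+b)+1\ge0$. By Lemma~\ref{le:extra}, the number of trees decreases by at least $a+b-2$. So these terms sum to $O(N)$.

A non-spanning active piece contains a loose tree, and it follows that $c\le\gamma_K$ for every active piece. By~(\ref{eq:r}), the numbers $\gamma_K$ sum to at most the initial total drop plus the number of degenerate exchanges. This is $O(N)$. Hence $\sum(e-1)=O(N)$.

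It remains to count the pieces with $e=1$. In a general exchange, such a piece contains a loose tree. If it is spanning, the number of loose trees decreases. If it is not, the number of trees decreases. The number of trees never increases, and the number of loose trees increases only in a degenerate exchange, by at most two. So there are $O(N)$ such pieces. \qed
\end{proof}

The next argument is the one used for mergeable trees in~\cite{GKSTW}.

\begin{lemma}\label{le:runs}
There are $O(N\log N)$ runs.
\end{lemma}

\begin{proof}
The \emph{gap} of an anchored opening tree is its index minus the index of the opening tree that its anchor leads to. If the anchor leads to no opening tree, the gap is $q$. Let $\Psi$ be the sum of the logarithms of all gaps. Initially $\Psi=O(N\log N)$, and a general exchange increases it by $O(\log N)$ per contact.

Consider a maximal sequence of consecutive runs of one tree $U$, along paths $\pi_1,\dots,\pi_p$. For $j<p$, let $g_j\ge1$ be the last index on $\pi_j$ minus the first index on $\pi_{j+1}$. After these runs, the last tree on $\pi_j$ has gap $g_j$.

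Let $j\le p-2$. Since $\pi_j$ is as long as possible, the next run starts at a different edge of $U$. So the anchor at the end of $\pi_j$ still enters $U$ when run $j+2$ starts, and its key is at most the first index on $\pi_{j+2}$. The gap of the last tree on $\pi_j$ was therefore at least $g_j+g_{j+1}\ge2\sqrt{g_jg_{j+1}}$. These trees decrease $\Psi$ by at least
\[
\sum_{j\le p-2}\Bigl(1+\tfrac12\log g_{j+1}-\tfrac12\log g_j\Bigr)\ \ge\ p-2-\tfrac12\log q .
\]
No other gap increases, except those of the last trees on $\pi_{p-1}$ and $\pi_p$. So $\Psi$ decreases by $p-O(\log N)$. By Lemma~\ref{le:contacts}, there are $O(N)$ maximal sequences. Since $\Psi\ge0$, the claim follows. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:sort}]
Every step of {\sc Sort} preserves equivalence. By Lemmas~\ref{le:piece}, \ref{le:contacts}, and~\ref{le:runs}, it performs $O(N\log N)$ operations and folds. These take $O(N\log^3N)$ time.

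Splitting off a tree, or setting up the queue of a layer, takes $O(\log N)$ time per unit of its drop. A split only distributes the drop of a layer, and each tree is split off once. So these steps take $O(N\log N)$ time in total.

Property~\ref{it:extra} follows from Lemma~\ref{le:extra}. The number of trees decreases by at least $a+b-2$ at each piece, and at least $a+b$ trees exist just before the last piece that starts an extra chain. So the total weight of these chains is at most $t-2$.

For Property~\ref{it:bundle}, follow the parallel edges through the algorithm. They never lie on a folded path. In an exchange they are either edges $LR$, or edges from a tip to $L$ or $R$, or contacts between two tips. In the first two cases they remain parallel and are wires of any fan added to the chains of $z$ and $z'$. In the third case they are parts of a bond, and become direct edges to its two terminals. If this case never occurs, they end at two terminals matched with each other when the corridor is turned into chains.

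In every case, further parallel edges only enlarge the same dipoles. They affect no test made by the algorithm, since every degree to which they contribute, and $r$ whenever they contribute to it, is at least four already. \qed
\end{proof}

We can now treat arbitrary hierarchies.

\begin{theorem}\label{th:main}
{\sc C-Planarity} can be solved in $O(n\log^5n)$ time for $n$-vertex c-graphs, embedded or not.
\end{theorem}

\begin{proof}
We first turn $I(\C)$ into chains without writing it down. Link each node of $\T$ that has child clusters to one with the most vertices. This partitions the internal nodes into \emph{heavy paths}, and every path in $\T$ meets $O(\log n)$ of them.

Let $\mu_1\subseteq\dots\subseteq\mu_p$ be a heavy path. In $H_{\mu_i}$, let $L$ be the vertex $\mu_{i-1}$ and let $R$ be the outside vertex. We use an isolated vertex if either does not exist. An edge of $G$ occurs in the local graphs along the path of $\T$ between its endpoints. On each heavy path, it is an edge $LR$ in all but at most two of them. So we can list all its other occurrences, for all edges together, in $O(n\log n)$ time. We only count the edges $LR$.

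Apply Lemma~\ref{le:exchange} to each local graph. The edges $LR$ become wires and need not be touched. Each heavy path becomes a corridor, and each fan of another port is a chain on its own. The total flattened size is $O(n\log n)$. Lemma~\ref{le:sort} now gives chains of total width $O(n\log n)$, in $O(n\log^4n)$ time.

Next, run {\sc Reduce} with chains in place of fans. Rule (R1) remains correct, by Observation~\ref{ob:fan} applied from the last fan to the first. Rule (R2) is unchanged. Some rule always applies, because Lemma~\ref{le:count} holds for chains.

In rule (R3), two chains of weight $W$ with matched heads form a corridor. One chain supplies the opening layers and the other the closing layers. We apply Lemma~\ref{le:sort} to this corridor. Define $x$, $y$, and $s$ as in Section~\ref{se:flat}. As in Lemma~\ref{le:bundle}, we set aside all but four edges of the bundle between the two largest terminals, which leaves $O(s)$ edges. By Property~\ref{it:bundle}, the records of the other edges can be reused exactly as before. The rule therefore takes $O(s\log^3n)$ time.

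The new chains are those of the old terminals and the extra chains. If there are no extra chains, their total weight is at most $2W$ by Lemma~\ref{le:count}. Otherwise let the two old chains have $t_1$ and $t_2$ trees. By~(\ref{eq:chain}) and Property~\ref{it:extra}, the total weight is at most
\[
(W+1-t_1)+(W+1-t_2)+(t_1+t_2-2)=2W .
\]
All new weights other than $x$ and $y$ are at most $W/2$, by Lemma~\ref{le:count} and Property~\ref{it:extra}. So by Lemma~\ref{le:potential} the potential $\Phi$, now summed over chains, decreases by at least $s$.

Initially $\Phi=O(n\log^2n)$, and each unit of its decrease costs $O(\log^3n)$ time. The final test of the ties is linear in their number, which is bounded by the time already spent. \qed
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that {\sc C-Planarity} can be decided in near-linear time for all c-graphs. For connected embedded flat c-graphs of bounded face size, the running time is linear. We have not obtained linear time in general, and the following questions remain.
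(1)~Can {\sc Synchronized Planarity}, or at least flat {\sc C-Planarity}, be solved in linear time?
(2)~Can the factor $\log^5n$ in Theorem~\ref{th:main} be reduced to $\log n$, or removed? Three of these logarithms come from Lemma~\ref{le:sort}, one from the heavy paths, and one from the potential $\Phi$.
(3)~Can the factor $\ell$ in Theorem~\ref{th:faces} be replaced by $\log\ell$?
(4)~An explicit c-planar drawing may have quadratically many crossings between edges and cluster boundaries. Can a compact description of one be computed in near-linear time?

\end{document}
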